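# Optimal normal approximation of normal location–scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszek and Erhardsson bounded the Kolmogorov and Wasserstein distances between a conditionally normal random variable and a normal law. We prove bounds under the same hypotheses in which the order and every constant are best possible. We also prove a total variation bound and a converse inequality. For the Yule–Ornstein–Uhlenbeck model we obtain exact convergence rates, including the case with random jumps, where the earlier bound did not tend to zero.

## 1. Results

Write $\varphi,\Phi$ for the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$ and $\varphi_0=\varphi(0)$.

Let $Y\in L^2$ be conditionally normal given a $\sigma$-algebra $\mathcal G$, with $s^2=E\operatorname{Var}(Y|\mathcal G)>0$. The variable $X=(Y-EY)/s$ has the representation
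$$X\overset d=M+\sqrt{1+T}\,Z,\qquad EM=ET=0,\quad T\ge-1,$$
where $Z\sim N(0,1)$ is independent of $(M,T)$. The dependence between $M$ and $T$ is arbitrary. Put
$$a=EM^2=\frac{\operatorname{Var}E(Y|\mathcal G)}{s^2},\qquad b=ET^2=\frac{\operatorname{Var}\operatorname{Var}(Y|\mathcal G)}{s^4}.$$
We may assume $b<\infty$. Let $d_K,d_W,d_{TV}$ be the Kolmogorov, Wasserstein and total variation distances between the law of $X$ and $N(0,1)$.

### Previous results

The best bounds I know for general $(M,T)$ in terms of $a$ and $b$ are the main theorems of Bartoszek and Erhardsson [1]:
$$d_K\le \sqrt b+a+\sqrt{2/\pi}\,a^{1/2}b^{1/4},$$
$$d_W\le \sqrt{2/\pi}\,b^{3/4}+\sqrt{ab}+a+\sqrt{2/\pi}\,a^{1/2}b^{1/4}.$$
They leave open whether $b^{3/4}$ can be replaced by a term linear in $b$.

For pure scale mixtures ($M=0$), the order $b$ is known.

- For $d_K$ it goes back to Heyde and Leslie [2] and to Hall [3], who obtained $d_K\le1.944\,b$. Refinements with explicit constants are in [4, 5].
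- Bobkov, Chistyakov and Götze proved a weighted total variation bound with an unspecified constant; see [6, §4].
- Favaro, Hanin, Marinucci, Nourdin and Peccati [7] proved $d_{TV}\le8b$ and $d_W\le4b$. Celli and Peccati [8] treat centred vectors under higher moment assumptions.

The constants $1.944$, $8$ and $4$ are quoted from memory and are not used below. Shaked [9] bounded $d_K$ for pure scale and for pure location mixtures. To my knowledge, the best constants were not known in any of the three distances, even for $M=0$.

### New results

Let $x_0=1.1906\ldots$ be the unique solution of $2\bar\Phi(x)=x\varphi(x)$, and set
$$B_W=\varphi_0+2(x_0^2-1)\varphi(x_0)=0.5629\ldots,\qquad B_{TV}=1+\tfrac12E(Z^2-3)_+=1.0709\ldots$$

**Theorem 1.** For every normal mixture,
$$d_W\le\frac a{\sqrt{2\pi}}+B_W\,b,\tag{1}$$
$$d_K\le\frac a{\sqrt{8\pi e}}+\frac{\sqrt{ab}}{\sqrt{8\pi}}+\frac b2,\tag{2}$$
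$$d_{TV}\le\frac a{\sqrt{2\pi e}}+0.38\sqrt{ab}+B_{TV}\,b.\tag{3}$$
None of the five constants in (1) and (2) can be decreased, even for arbitrarily small $a,b$. The same holds for the coefficients of $a$ and $b$ in (3).

I do not claim that $0.38$ is optimal. Below, $\bullet$ stands for $K$, $W$ or $TV$, and $A_\bullet,B_\bullet$ are the coefficients of $a,b$ in Theorem 1.

The next theorem shows that $a+b$ is the true order for an individual mixture, up to higher-order and tail terms. The lower bound in [1] is a difference of two terms which may cancel. No such cancellation occurs here.

**Theorem 2.** There is an absolute constant $C$ such that
$$|d_\bullet-A_\bullet a|\le C\big(\sqrt{ab}+b+E|M|^3\big),\tag{4}$$
$$E\min(T^2,1)\le C\big(d_\bullet+EM^4\big),\tag{5}$$
$$a+b\le C\big(d_\bullet+EM^4+E[T^2;T>1]\big).\tag{6}$$

Now consider the model of [1]. A rate-one Yule tree starts from one lineage and is stopped just before it acquires $n+1$ tips. A trait starts at $\delta$ and evolves along the branches by $dY_t=-\alpha Y_t\,dt+\sqrt{2\alpha}\,dB_t$. At each split, each daughter independently receives an $N(0,\gamma)$ jump with probability $p\in[0,1]$. In the notation of [1], $\gamma=2\alpha\sigma_c^2/\sigma_a^2$.

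Let $Y$ be the average trait at the $n$ tips, and let $\mathcal G$ be generated by the tree and the jump locations.

**Theorem 3.** Fix $\alpha\ge\frac12$ and $p,\gamma,\delta$, and let $n\to\infty$.

1. If $\delta\ne0$ and $\alpha<1$, then
$$d_\bullet\sim A_\bullet\,\frac{\delta^2\big(\Gamma(2\alpha+1)-\Gamma(\alpha+1)^2\big)}{1+p\gamma/\alpha}\times\begin{cases}(2\log n)^{-1},&\alpha=\frac12,\\[2pt] \frac{2\alpha-1}{2\alpha+1}\,n^{1-2\alpha},&\frac12<\alpha<1.\end{cases}$$
2. If $\alpha\ge1$, or if $\delta=0$ and $\alpha>\frac34$, then $d_\bullet\asymp1/n$.
3. If $\delta=0$, then $d_\bullet$ is $O(\log^{-2}n)$ for $\alpha=\frac12$, $O(n^{2-4\alpha})$ for $\frac12<\alpha<\frac34$, and $O(n^{-1}\log n)$ for $\alpha=\frac34$.

For comparison, when $\alpha\ge1$ and there are no jumps, [1] gives $d_K=O(n^{-1/2})$ and $d_W=O(n^{-3/4})$. When $\alpha>\frac12$, $0<p<1$ and $\gamma>0$, the bounds of [1] do not tend to zero, and [10] asserts that the limit is not normal. Theorem 3 shows that it is normal.

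## 2. The bounds (2) and (3), and optimality

Let $\|f\|_K=\sup|f|$ and $\|f\|_W=\int|f|$, and let $\|f\|_{TV}$ be half the total variation of $f$. If $F$ is the distribution function of $X$, then $d_\bullet=\|F-\Phi\|_\bullet$. Also $A_\bullet=\frac12\|\varphi'\|_\bullet$.

As in the classical work on scale mixtures [3–5], we expand in the mixing variables. For $m\in\mathbb R$ and $t\ge-1$, define
$$R_{m,t}(x)=P(m+\sqrt{1+t}\,Z\le x)-\Phi(x)+m\varphi(x)-\tfrac t2\varphi'(x).$$
Since $EM=ET=0$,
$$F-\Phi=ER_{M,T},\qquad d_\bullet\le E\|R_{M,T}\|_\bullet.\tag{7}$$
The task is to estimate this remainder sharply. Throughout, $\sigma=\sqrt{1+t}$ and $\tau=-t=1-\sigma^2$.

**Lemma 4.** For $\bullet=K,TV$ we have $\|R_{0,t}\|_\bullet\le B_\bullet t^2$, with equality at $t=-1$.

*Proof.* Suppose $\sigma\ge\frac13$. Taylor's formula, the heat equation and scaling give
$$\|R_{0,t}\|_\bullet\le\frac{t^2}4\|\varphi'''\|_\bullet\int_0^1\frac{1-u}{(1+ut)^2}\,du\le\frac{1.66}4\|\varphi'''\|_\bullet\,t^2.$$
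Here the integral is largest at $t=-\frac89$, where it equals $\frac{81}{64}(\log9-\frac89)$. Fourier inversion gives $\|\varphi'''\|_K\le2/\pi$. Cauchy–Schwarz gives $\|\varphi'''\|_{TV}=\frac12E|Z^4-6Z^2+3|\le\sqrt6$. Both claims follow in this range.

Suppose $0<\sigma<\frac13$, so that $\tau^2/2>0.39$. The function
$$R_{0,t}(x)=\Phi(x/\sigma)-\Phi(x)-\tfrac\tau2x\varphi(x)$$
is odd. It exceeds $-0.13$ for $x\ge0$, and it is at most $\Phi(1)-\frac12<0.35$ on $[0,\sigma]$. For $x\ge\sigma$ it is at most
$$\bar\Phi(\sigma)\le\tfrac12-\sigma\varphi(\tfrac13)\le\tfrac12-\sigma^2\le\tau^2/2.$$

For total variation, write $R_{0,t}'=f-P\varphi$, where $f$ is the $N(0,\sigma^2)$ density and $P(x)=1-\frac\tau2(x^2-1)$. Then
$$\|R_{0,t}\|_{TV}=\int(f-P\varphi)_+=1+\int P_-\varphi-\int\min(f,P_+\varphi).$$
We have $P_-\le\frac12(x^2-3)_+$. On $[-\sigma,\sigma]$ we have $\min(f,P\varphi)\ge\varphi(\frac13)>\frac38$. So the norm is at most
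$$B_{TV}-\tfrac34\sigma\le B_{TV}(1-2\sigma^2)\le B_{TV}\tau^2.$$

Finally let $\sigma=0$. Then $R_{0,-1}$ is odd away from $0$ and equals $\bar\Phi(x)-x\varphi(x)/2$ for $x\ge0$. Its derivative is a unit mass at $0$ plus the density $\frac12(x^2-3)\varphi(x)$. This gives both equalities. ∎

Now use the identity
$$R_{m,t}(x)=R_{m,0}(x)+\tfrac t2\big[\varphi'(x-m)-\varphi'(x)\big]+R_{0,t}(x-m).\tag{8}$$
For $\bullet=K,TV$ it gives
$$\|R_{m,t}\|_\bullet\le A_\bullet m^2+\tfrac12\|\varphi''\|_\bullet|mt|+B_\bullet t^2.$$
Here $\|\varphi''\|_K=\varphi_0$ and $\|\varphi''\|_{TV}=\varphi_0+4\varphi(\sqrt3)<0.76$. Together with (7) and Cauchy–Schwarz, this proves (2) and (3).

**Optimality.** Take $T=0$ and $M=\pm\sqrt a$ with equal probabilities. Taylor's formula gives $d_\bullet=A_\bullet a+O(a^{3/2})$, so $A_\bullet$ is optimal.

Next let $(M,T)=(m,-1)$ with probability $\theta$, and $(M,T)=-\frac\theta{1-\theta}(m,-1)$ otherwise. Then $b=\theta/(1-\theta)$ and $a=m^2b$. In each norm, $F-\Phi=\theta R_{m,-1}+O(\theta^2)$. Hence
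$$d_\bullet/b\to\|R_{m,-1}\|_\bullet\qquad(\theta\to0).$$

For $m=0$ this limit is $B_\bullet$. For $K$ and $TV$ that is Lemma 4. For $W$, note that on $(0,\infty)$ the function $R_{0,-1}$ is the derivative of $x\bar\Phi(x)-\varphi(x)/2$. This primitive rises from $-\varphi_0/2$ to $(x_0^2-1)\varphi(x_0)/2$ and then falls to $0$. So $B_\bullet$ is optimal.

Lastly, as $m\downarrow0$,
$$\|R_{m,-1}\|_K\ge|R_{m,-1}(m-)|=\Phi(m)-\tfrac m2\varphi(m)=\frac12+\frac m{\sqrt{8\pi}}+O(m^3).$$
So the middle constant in (2) is optimal too.

## 3. The Wasserstein bound

Using (8) here would leave a term $\sqrt{ab}$, so a finer argument is needed. By (7), inequality (1) follows from the next statement.

**Proposition 5.** For all $m\in\mathbb R$ and $t\ge-1$, $\ \|R_{m,t}\|_W\le\varphi_0m^2+B_Wt^2$.

We use the functions
$$\chi(x)=1-e^{-x^2/2},\qquad\psi(x)=\varphi(x)-x\bar\Phi(x),\qquad r(x)=\frac{\bar\Phi(x)}{\varphi(x)}=\int_0^\infty e^{-xu-u^2/2}\,du.$$
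They satisfy $\psi'=-\bar\Phi$ and $\psi/\varphi=1-xr=-r'$, and $-r'$ is positive and decreasing. The numerical estimates use $\varphi_0=0.39894\ldots$ and these rounded values.

| $x$ | $0.5$ | $0.625$ | $x_0$ | $1.8$ |
|---|---|---|---|---|
| $\varphi(x)$ | 0.35207 | 0.32816 | 0.19638 | 0.07895 |
| $\bar\Phi(x)$ | 0.30854 | 0.26599 | 0.1169 | 0.03593 |

### A one-variable estimate

Put
$$h_m(x)=(x-m)\bar\Phi(x)-\tfrac12\varphi(x),\qquad g(m)=\max_xh_m(x).$$
Then $g_0:=g(0)=0.04099\ldots$ and $B_W=\varphi_0+4g_0$.

**Lemma 6.** For $m\ge0$, the function $e(m)=2g(m)+2g(-m)-\varphi_0m^2$ satisfies
$$e(m)\le\tfrac14,\qquad e(m)+\varphi(m)\le B_W.$$

*Proof.* Since $h_m'=\varphi\cdot(r-x/2+m)$, the maximizer $x(m)$ is the unique solution of $x/2-r(x)=m$. It increases with $m$, and $x(0)=x_0$. Thus
$$g'(m)=-\bar\Phi(x(m)),\qquad g''(m)=\kappa(x(m)),\qquad\text{where }\kappa=\frac\varphi{1/2-r'}.$$

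The integral formula for $r$ shows that $1/2-r'$ is log-convex. Hence $(\log\kappa)''\le-1$. Using $r'=xr-1$ and $r''=r+xr'$, we find $\kappa(\frac12)<0.332$ and $0<(\log\kappa)'(\frac12)<0.07$. Therefore $\kappa\le0.332\exp(0.07^2/2)<\frac13$ everywhere, and $\kappa$ decreases on $[0.57,\infty)$. Also $\kappa(x_0)=2\varphi(x_0)/(3-x_0^2)<\frac14$.

With $p_0=\bar\Phi(x_0)<0.117$, we obtain for $m\ge0$
$$g(-m)\le g_0+p_0m+m^2/6,\qquad g(m)\le g_0-p_0m+m^2/8.\tag{9}$$
The value $x(m)=1.8$ corresponds to $m=0.444\ldots$ and $g(m)=0.0092\ldots$. Since $g$ decreases,
$$g(m)<0.01\qquad(m\ge\tfrac12).\tag{10}$$

Completing the square in $m$ gives
$$g(-m)-\frac{\varphi_0m^2}2\le\max_x\Big[\frac{\bar\Phi(x)^2}{2\varphi_0}+h_0(x)\Big]=\frac1{8\varphi_0}-\frac{\varphi_0}2<0.114.\tag{11}$$
Indeed, the bracket has derivative $\bar\Phi\chi-x\varphi/2$. This is positive for $x<0$. It is negative for $x>0$, because there $\bar\Phi<\varphi/x$ and $\chi\le x^2/2$.

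The second claim of the lemma says that $e(m)-4g_0\le\varphi_0\chi(m)$. We use $\chi(m)\ge m^2/2-m^4/8$ and consider three ranges.

- If $m\le\frac12$, then (9) gives $e(m)-4g_0\le0.185m^2\le\varphi_0\chi(m)$. It also gives $e(m)<\frac14$.
- If $m\ge\frac12$, then (10) and (11) give $e(m)<\frac14$. For $m\ge0.8$ this proves the second claim too, since $\varphi(m)<0.3$.
- If $\frac12\le m\le0.8$, then (9), (10) and $p_0m-0.03\le p_0^2m^2/0.12$ give
$$e(m)-4g_0\le2(p_0m-0.03)+(\tfrac13-\varphi_0)m^2\le0.163m^2\le\varphi_0\chi(m).\qquad∎$$

### Proof of Proposition 5

By symmetry and Fatou's lemma, we may assume $m>0$ and $t\notin\{-1,0\}$.

**Step 1: the case $t>0$.** Put $\lambda=t/2$. We have
$$(-m\partial_x+\lambda\partial_x^2)^2\Phi=w',\qquad w(x)=\big[(m+\lambda x)^2-\lambda^2\big]\varphi(x).$$
By Taylor's formula and the heat equation,
$$R_{m,t}=\int_0^1(1-u)\,\big(w'*N(um,ut)\big)\,du.$$
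Hence $\|R_{m,t}\|_W\le\frac12\int|w'|$.

The function $(m+\lambda x)^2\varphi(x)$ is log-concave on each side of its zero. On the right it is at most
$$(m^2+2\lambda^2)(1+x^2/2)\varphi(x)\le\varphi_0(m^2+2\lambda^2).$$
On the left it is at most $\lambda^2x^2\varphi(x)\le\varphi_0\lambda^2$. Adding the contribution of $\lambda^2\varphi$ gives $\frac12\int|w'|\le\varphi_0(m^2+t^2)$, which suffices.

**Step 2: the shape of the remainder for $t<0$.** From now on $0<\sigma<1$. Write
$$\varepsilon=1-\sigma,\qquad y=(x-m)/\sigma,\qquad R=R_{m,t}.$$
Note that $\tau=\varepsilon(1+\sigma)=2\varepsilon-\varepsilon^2$. The primitive of $R$ that vanishes at $\pm\infty$ is
$$G_m(x)=\sigma\psi(y)-\psi(x)-m\bar\Phi(x)+\tfrac\tau2\varphi(x).\tag{12}$$
Direct rearrangement gives two other forms:
$$G_m(x)=\sigma\int_x^y(y-u)\varphi(u)\,du-\tfrac{\varepsilon^2}2\varphi(x),\tag{13}$$
$$G_m(x)=\tau h_m(x)+\sigma\psi(y)-\sigma^2\big(\psi(x)+m\bar\Phi(x)\big).\tag{14}$$
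These formulas hold for all real $m$. The integral in (13) is nonnegative, and $G_m(x)=G_{-m}(-x)$.

We have $R'=\varphi\cdot(e^Q-P)$, where $Q$ is quadratic and $P(x)=1+mx-\frac\tau2(x^2-1)$. All zeros of $R'$ lie between the two real roots $z_1,z_2$ of $P$. On that interval,
$$(Q-\log P)''''=6(x-z_1)^{-4}+6(x-z_2)^{-4}>0.$$
So $R'$ has at most four zeros. Since $R(\pm\infty)=0$, the function $R$ has at most three.

As $R'>0$ for large $|x|$, the function $R$ is positive near $-\infty$ and negative near $+\infty$. Moreover,
$$R(m)=\tfrac12-\Phi(m)+(1-\tfrac\tau2)m\varphi(m)<0,\qquad R(m/\varepsilon)=\tfrac12\varepsilon m\,\varphi(m/\varepsilon)>0.$$
Hence $R$ has exactly three zeros, and they satisfy $x_1<m<x_2<m/\varepsilon<x_3$. By (13), $-2G_m(x_2)\le\varepsilon^2\varphi(m)$. Therefore
$$\|R\|_W\le2G_m(x_1)+2G_m(x_3)+\varepsilon^2\varphi(m).\tag{15}$$

**Step 3: the case $0.66\le\sigma<1$.** We first show that, for all real $m$ and $x$,
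$$2G_m(x)\le\varphi_0(m^2+2\varepsilon^2).\tag{16}$$
By symmetry assume $x\le y$. Put
$$I=\int_x^y\varphi,\qquad q=\varphi(x)-\varphi(y),\qquad S=\int_x^y\varphi(u)\int_x^u\chi(v)\,dv\,du.$$
Then $S=\int_x^y(u-x)\varphi(u)\,du-I^2/(2\varphi_0)$. From (13) and $-mI\le\varphi_0m^2/2+I^2/(2\varphi_0)$ we get
$$G_m(x)-\tfrac12\varphi_0m^2\le H(x,y):=\varepsilon q-S-\tfrac{\varepsilon^2}2\varphi(x).$$

We must show $H\le\varphi_0\varepsilon^2$. For $x\le0$ we have $\partial_xH=I\chi(x)-\frac\tau2x\varphi(x)\ge0$, and $H(y,y)<0$. So it suffices to treat $0\le x<y$.

Let $\rho=\chi(x)/\chi(y)$, so that $\chi(x)\le\rho\le1$. Since $\chi(u)/u^2$ decreases, $(x/y)^2\le\rho$ and
$$\int_x^y\chi\ge\tfrac13y\chi(y)\big(1-(x/y)^3\big)\ge\tfrac13y\chi(y)(1-\rho^{3/2}).$$
Also
$$(1-\tfrac\rho3)(1-\rho^{3/2})-(1-\rho)=\tfrac\rho3(1-\sqrt\rho)^2(2+\sqrt\rho)\ge0.$$
Together these give
$$y\big(\chi(y)-\chi(x)\big)\le\big(3-\chi(x)\big)\int_x^y\chi.$$
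After multiplication by $2\varphi_0\varphi(y)$, this reads $\partial_y(q^2)\le(4\varphi_0+2\varphi(x))\,\partial_yS$. Integrating from $y=x$ gives $q^2\le(4\varphi_0+2\varphi(x))S$. Hence $\varepsilon q\le S+\varepsilon^2(\varphi_0+\varphi(x)/2)$, which proves (16).

At $x=x_3$ we have $x>0$ and $0<y-x\le\varepsilon x/\sigma$. So (13) gives
$$2G_m(x_3)\le\varepsilon^2\max_x\Big(\frac{x^2}\sigma-1\Big)\varphi(x)=\varepsilon^2\varphi_0\,\frac2\sigma e^{-1-\sigma/2}\le0.81\varphi_0\varepsilon^2.$$
Now (15) and (16) yield $\|R\|_W\le\varphi_0m^2+3.81\varphi_0\varepsilon^2$. This suffices, because $3.81\varphi_0<1.53<B_W(1.66)^2\le B_W\tau^2/\varepsilon^2$.

**Step 4: the case $0<\sigma\le0.66$.** At $x=x_3$ we have $0<x<y$, and $R(x)=0$ gives
$$(y-x)\varphi(y)\le\int_x^y\varphi=(\tfrac\tau2x-m)\varphi(x)\le(\varepsilon x-m)\varphi(x)=\sigma(y-x)\varphi(x).$$
Thus $\varphi(y)\le\sigma\varphi(x)$. Since $\psi/\varphi$ decreases, $\psi(y)\le\sigma\psi(x)$. By (14),
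$$G_m(x_3)\le\tau g(m)\le\tau g_0.\tag{17}$$

Next put $x=-x_1$ and $z=x+m>0$, so that $G_m(x_1)=G_{-m}(x)$. Since $\psi''\le\varphi_0$,
$$\Delta:=\psi(z)-\psi(x)+m\bar\Phi(x)\le\varphi_0m^2/2.$$
The function $u\psi(u)$ has derivative $\varphi(u)(1-2ur(u))$. This is negative for $u\ge\frac58$, because $ur(u)$ increases and $\frac58r(\frac58)>\frac12$. Hence
$$\psi(u/\sigma)\le\sigma\psi(u)\qquad(u\ge\tfrac58).\tag{18}$$

If $z\ge\frac58$, then (14) and (18) give
$$G_m(x_1)\le\tau g(-m)+\sigma^2\Delta\le\tau g(-m)+\sigma^2\varphi_0m^2/2.$$

If $z<\frac58$, we use that $\psi(u)-\sigma\psi(u/\sigma)$ decreases on $(0,\infty)$. By (18), its value at $z$ is at least $\tau\psi(\frac58)$. Since $\varphi_0/2-\psi(\frac58)<0.038<g_0$, formula (12) gives
$$G_m(x_1)\le\Delta+\tau\big(\varphi_0/2-\psi(\tfrac58)\big)\le\varphi_0m^2/2+\tau g_0.$$

Let $e^*=\max(e(m),4g_0)$. By Lemma 6, $e^*\le\frac14$ and $e^*+\varphi(m)\le B_W$. In both cases, (15), (17) and $\tau=\varepsilon^2+2\varepsilon\sigma$ give
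$$\|R\|_W-\varphi_0m^2\le\tau e^*+\varepsilon^2\varphi(m)\le B_W\varepsilon^2+\tfrac12\varepsilon\sigma.$$
On the other hand, $B_W\tau^2=B_W\varepsilon^2+\varepsilon\sigma\,B_W(1-\sigma)(2+\sigma)$, and
$$B_W(1-\sigma)(2+\sigma)\ge0.562\cdot0.34\cdot2.66>\tfrac12.$$
This proves Proposition 5 and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Take expectations in (8). We have $\|R_{m,0}-\frac12m^2\varphi'\|_\bullet\le C|m|^3$ and $\|R_{0,t}\|_\bullet\le B_\bullet t^2$. This gives (4).

For (5) we use an explicit test function, as [1] does, but choose it so that the main terms form a square. Let
$$f_\xi(x)=\cos(\sqrt2\xi x)-2e^{-\xi^2/2}\cos(\xi x)+e^{-\xi^2}.$$
Then $Ef_\xi(Z)=0$. With $u=e^{-(1+T)\xi^2/2}$, $w=e^{-\xi^2/2}$ and $\theta=\xi M$,
$$\begin{aligned}E[f_\xi(X)\mid M,T]&=u^2\cos(\sqrt2\theta)-2uw\cos\theta+w^2\\&\ge(u-w)^2-\theta^2u(u-w)-\theta^4/12\\&\ge\tfrac12(u-w)^2-\theta^4.\end{aligned}$$
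For $1\le\xi\le2$ we have $|u-w|\ge c\min(|T|,1)$ with an absolute $c>0$. Integrating against $\varphi(\xi)\,d\xi$ gives
$$Ef(X)\ge c'E\min(T^2,1)-3EM^4,\qquad f(x)=e^{-x^2}-\sqrt2e^{-x^2/4}+3^{-1/2}.$$
Here $Ef(Z)=0$, and $f'$ is bounded and integrable. So $Ef(X)\le C\min(d_K,d_W)$. Since $d_K\le d_{TV}$, this proves (5).

Finally, (4) and $E|M|^3\le(aEM^4)^{1/2}$ imply $a\le C(d_\bullet+b+EM^4)$. Combining this with (5) and $b\le E\min(T^2,1)+E[T^2;T>1]$ gives (6). ∎

## 5. Proof of Theorem 3

Constants in this section may depend on $\alpha,p,\gamma,\delta$. Put $\beta=2\alpha$.

**The tree.** Call the period with $k$ lineages *epoch $k$*. Its length is $\eta_k/k$, where the $\eta_k$ are independent standard exponentials. Let $N_{k,1},\dots,N_{k,k}$ be the sizes of the clades (sets of descendant tips) of these lineages, and put $\Sigma_k=\sum_iN_{k,i}^2$.

We use three standard facts about the Yule tree, whose ranked shape has the law of that of Kingman's coalescent [11].

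- The shape is independent of $(\eta_k)$.
- Backwards in time, each step merges a uniformly chosen pair of clades.
- In random order, $(N_{k,i})_i$ is uniform over the compositions of $n$ into $k$ positive parts.

The last fact gives
$$EN_{k,1}N_{k,2}=\frac{n(n+1)}{k(k+1)},\qquad EN_{k,1}^2=\frac{2n(n+1)}{k(k+1)}-\frac nk,\qquad EN_{k,1}^4\le24\Big(\frac nk\Big)^4.$$
It also shows that $E[N_{k,2}^2\mid N_{k,1}]$ decreases in $N_{k,1}$. The squared sizes are therefore negatively correlated, and
$$\operatorname{Var}\Sigma_k\le24k(n/k)^4.\tag{19}$$

Let $D_k=\exp(-\beta\sum_{l=k}^n\eta_l/l)$ and $D_{n+1}=1$. For fixed $u>0$,
$$ED_k^u=\prod_{l=k}^n\frac l{l+u\beta}=(k/n)^{u\beta}e^{O(1/k)}.\tag{20}$$
For $k\le l$,
$$\frac{ED_kD_l}{ED_k\,ED_l}=\prod_{j=l}^n\frac{(j+\beta)^2}{j(j+2\beta)}=1+O(1/l).\tag{21}$$

**Conditional moments.** Let $L_k,L_k'$ be the clade sizes of the two daughters born at the start of epoch $k$, and let $J_k,J_k'$ be their jump indicators.

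The noise on one lineage during epoch $k$ contributes a common term of variance $D_{k+1}-D_k$ to all its descendant tips. A jump at the start of that epoch contributes a common term of variance $\gamma D_k$. Sum these contributions and sum by parts, using $\Sigma_{k-1}-\Sigma_k=2L_kL_k'$. This gives $E(Y|\mathcal G)=\delta D_1^{1/2}$ and
$$V_n:=n^2\operatorname{Var}(Y|\mathcal G)=n-n^2D_1+\sum_{k=2}^nD_kW_k,$$
where
$$W_k=2L_kL_k'+\gamma\big(J_kL_k^2+J_k'L_k'^2\big).$$
The families $(D_k)$ and $(W_k)$ are independent, and
$$EW_k=(2+4p\gamma)\frac{n(n+1)}{k(k+1)}-2p\gamma\frac nk,\qquad EW_k^2\le C(n/k)^4.$$

Summing with (20), we find
$$EV_n\sim\Big(1+\frac{p\gamma}\alpha\Big)\times\begin{cases}2n\log n,&\beta=1,\\ \frac{\beta+1}{\beta-1}\,n,&\beta>1.\end{cases}\tag{22}$$
The product in (20) also gives $ED_1^u\sim\Gamma(1+u\beta)n^{-u\beta}$. Hence, for $\delta\ne0$,
$$a\sim\delta^2\big(\Gamma(2\alpha+1)-\Gamma(\alpha+1)^2\big)\frac{n^{2-2\alpha}}{EV_n},\qquad EM^4=O(a^2).\tag{23}$$
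For $\delta=0$ we have $M=0$.

**Upper bound for $b$.** The jump term in [1] is estimated through a single randomly sampled pair of tips. The conditional variance averages over all pairs, and we exploit this averaging.

Let $\mathcal F_j$ be generated by the clades of epochs $j,\dots,n$ and the jump locations at the starts of epochs $j+1,\dots,n$. For $2\le k\le j$, expand
$$W_k=\sum_{i,i'}c_{ii'}N_{j,i}N_{j,i'}.$$
Given $\mathcal F_j$, the array $(c_{ii'})$ has a fixed law that is invariant under relabelling. Its entries lie in $[0,1+\gamma]$. Row $i$ vanishes unless lineage $i$ descends from one of the two daughters born at the start of epoch $k$, which has probability $2/k$. Hence
$$E[W_k\mid\mathcal F_j]=c_1\Sigma_j+c_2(n^2-\Sigma_j)$$
with deterministic $0\le c_1,c_2\le C/k$. So for every bounded $\mathcal F_j$-measurable $U$,
$$|\operatorname{Cov}(W_k,U)|\le\frac Ck|\operatorname{Cov}(\Sigma_j,U)|.\tag{24}$$

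Take $k=j=l$ and $U=\Sigma_l$. With (19), this gives $|\operatorname{Cov}(W_l,\Sigma_l)|\le C(n/l)^4$. Next take $k<l$, $j=l-1$ and $U=W_l$. Since $\Sigma_{l-1}=\Sigma_l+2L_lL_l'$,
$$|\operatorname{Cov}(W_k,W_l)|\le\frac Ck\Big(\frac nl\Big)^4\le\frac Cl\Big(\frac nk\Big)^2\Big(\frac nl\Big)^2.$$

By independence,
$$\operatorname{Cov}(D_kW_k,D_lW_l)=E[D_kD_l]\operatorname{Cov}(W_k,W_l)+\operatorname{Cov}(D_k,D_l)\,EW_k\,EW_l.$$
By (20) and (21), this is $O(n^{4-2\beta}k^{\beta-2}l^{\beta-3})$ for $k<l$. The diagonal terms are $O(n^{4-2\beta}l^{2\beta-4})$, and $\operatorname{Var}(n^2D_1)=O(n^{4-2\beta})$. Summing, for every $\beta\ge1$,
$$\operatorname{Var}V_n\le Cn^{4-2\beta}\sum_{l\le n}l^{2\beta-4}.$$
Therefore
$$b=\frac{\operatorname{Var}V_n}{(EV_n)^2}=\begin{cases}O(\log^{-2}n),&\alpha=\frac12,\\O(n^{2-4\alpha}),&\frac12<\alpha<\frac34,\\O(n^{-1}\log n),&\alpha=\frac34,\\O(n^{-1}),&\alpha>\frac34.\end{cases}$$

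Theorem 1 now gives part 3 and the upper bound in part 2. In part 1 we have $b=o(a)$ and $E|M|^3=O(a^{3/2})$, so the claim follows from (4), (22) and (23).

**Lower bound in part 2.** Here $\alpha>\frac34$ and $T=V_n/EV_n-1$. Let $\Theta=\sum_{l\le n}(\eta_l-1)$, so that $\|\Theta\|_{L^4}=O(\sqrt n)$. A direct computation gives
$$E[D_k\Theta]=-ED_k\sum_{l=k}^n\frac\beta{l+\beta}.$$
So each term $D_kW_k$ contributes positively to $-E[V_n\Theta]$. Since $W_k\ge2$, the terms with $n/4\le k\le n/2$ contribute at least $cn$. The term $-n^2D_1$ contributes $O(n^{2-\beta}\log n)=o(n)$.

Thus, for large $n$, Hölder's inequality gives
$$c\le|E[T\Theta]|\le(E|T|)^{1/2}\,b^{1/4}\,\|\Theta\|_{L^4}\le Cn^{1/4}(E|T|)^{1/2}.$$
It follows that $E\min(|T|,1)\ge E|T|-b\ge c'n^{-1/2}$, and so $E\min(T^2,1)\ge c'^2/n$. Since $EM^4=O(n^{2-4\alpha})=o(1/n)$, inequality (5) yields $d_\bullet\ge c''/n$. ∎
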